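\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{paragr}[theorem]{}

\newcommand{\Grpd}{\mathrm{Grpd}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\pg}[1]{\Grpd(\widehat{#1})}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
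\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Model structures on presheaves of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A presheaf of groupoids on a small category $A$ has a homotopy type, given by its Grothendieck construction. Guetta left open whether the resulting weak equivalences belong to a model structure when $A$ is a test category. We settle the question for every small category and every accessible basic localizer. For the usual weak equivalences, there is a model structure presenting spaces over the classifying space of $A$ if and only if no slice of $A$ is cofiltered. This elementary condition holds for all test categories, but also for some finite categories.

As applications, reflexive graphs of groupoids form a proper model category Quillen equivalent to simplicial sets, and precrossed modules form a model category for all pointed connected homotopy types. On the other hand, the weak equivalences of semi-simplicial groupoids belong to no model structure.
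\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of test categories, begun by Grothendieck in \emph{Pursuing Stacks} \cite{Gro} and developed in \cite{Mal,Cis06}, asks which small categories $A$ can replace the simplex category $\Delta$. Every presheaf of sets on $A$ has a homotopy type, that of its category of elements, and this singles out a class of weak equivalences in $\widehat A$. The central theorem of the subject, conjectured by Grothendieck and proved by Cisinski \cite[Corollaire 4.2.18]{Cis06}, says that this class belongs to a model structure when $A$ is a local test category.

Guetta \cite{Gue} extended the theory to the category $\pg A$ of presheaves of groupoids. The homotopy type $|X|$ of such a presheaf is the classifying space of its Grothendieck construction, and a morphism is a weak equivalence if it induces an equivalence of homotopy types. He defined groupoidal test categories and groupoidal local test categories, and proved that they are exactly the usual test categories and local test categories. He left open the counterpart of Cisinski's theorem, which was known for $A=\Delta$ by work of Crans \cite{Cra} and of Joyal and Tierney \cite{JT}. For presheaves of abelian groups, model structures have since been obtained by Hubert \cite{Hub}, again over local test categories and under an additional hypothesis.

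One might therefore expect a model structure on $\pg A$ for local test categories and for little else. The true condition is much weaker, and it involves no homotopy theory. Let us call $A$ \emph{branching} if none of its slices $A/a$ is cofiltered. Explicitly, for every object $a$, either two arrows with target $a$ cannot be completed to a commutative square, or two parallel arrows are coequalized by an arrow to $a$ but are equalized by no arrow.

\begin{theoremintro}\label{thm:A}
Let $A$ be a connected small category.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $A$ is branching, the weak equivalences of $\pg A$ belong to a proper combinatorial model structure, which presents the $\infty$-category of spaces over the classifying space $|A|$. If moreover $|A|$ is contractible, there is a Quillen equivalence from simplicial sets to $\pg A$.
\item If every slice of $A$ is cofiltered, they belong to a model structure, but every homotopy type $|X|$ is a $1$-type.
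\item In all other cases, they belong to no model structure.
\end{enumerate}
\end{theoremintro}

Local test categories are branching, so this answers Guetta's question. As in \cite{Gue}, one may also replace the usual weak equivalences of categories by a basic localizer $\W$, that is, by a localization of the homotopy theory of spaces. The answer then depends only on the position of $\W$ relative to the class $\W_1$ of functors inducing an equivalence of fundamental groupoids.

\begin{theoremintro}\label{thm:B}
Let $\W$ be an accessible basic localizer and $A$ a small category.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $A$ is branching, or if $\W$ is not strictly contained in $\W_1$, the $\W$-equivalences of $\pg A$ belong to a left proper combinatorial model structure, which presents the $\W$-homotopy types over $A$.
\item If $\W\subsetneq\W_1$ and $A$ is connected and not branching, they belong to a model structure if and only if every slice of $A$ is cofiltered. Such a model structure does not present the $\W$-homotopy types over $A$.
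\end{enumerate}
\end{theoremintro}

Both existence statements come from a criterion which applies to an arbitrary accessible localization of presheaves of spaces (Theorem~\ref{thm:criterion}). Grothendieck recognizes local test categories by looking at one interval. In the same spirit, the criterion asks only that one loop can be killed over each object of $A$.

Here are some of the resulting model categories.
\begin{itemize}[label=-]
\item Groupoids internal to cubical, cellular or dendroidal sets are Quillen equivalent to simplicial sets.
\item So are \emph{reflexive graphs} of groupoids, which are presheaves on a category with two objects and seven arrows, and presheaves of groupoids on the infinite binary tree.
\item Precrossed modules, that is, reflexive graphs of groups, present all pointed connected homotopy types (Corollary~\ref{cor:precrossed}).
\item For any site, reflexive graphs of presheaves of groupoids present the $\infty$-stacks on that site (Corollary~\ref{cor:stacks}).
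\end{itemize}
Semi-simplicial groupoids model homotopy types by \cite{Gue}, yet they fall under Theorem~\ref{thm:A}(iii). The finite examples have no analogue for presheaves of sets: we show that no finite category is even a pseudo-test category.

Let us explain the proof. Cofibrations should be \emph{flat}, in the sense that pushouts along them are homotopy pushouts of classifying spaces. This excludes the morphism $\Z\to1$, which is the obvious way to attach a $2$-cell to a groupoid. We replace it by two kinds of flat morphisms. The first kind comes from cube complexes, and forces the kernels of a trivial fibration to be acyclic groups. The second kind makes the elements of these kernels null-homotopic in the localized homotopy type, and it is there that branching is used. A trivial fibration then behaves like a plus construction which kills nothing, so it is a weak equivalence.

Several ingredients are borrowed. The use of acyclic groups in place of contractible spaces is due to Kan and Thurston \cite{KT}, and was developed in \cite{BDH} and, with cube complexes, in \cite{Lea13}. The complex $P_K$ of Section~\ref{sec:homology} is Davis's \cite{Dav}. Deleting one of its vertices is a form of relative hyperbolization \cite{DJW}, and branched covers of cube complexes are used in a similar way in \cite{Lea18}. Flat morphisms are a variant of the $h$-cofibrations of \cite{BB}. For groups, flatness resembles the Cohen--Lyndon property \cite{CL,Sun}, required for all quotients at once.

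Two things are not done here. Our generating cofibrations are explicit, but the fibrations come from Smith's theorem and we do not describe them. We also say nothing about basic localizers that are not accessible.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the homotopical algebra that we use. Flat morphisms are introduced in Section~\ref{sec:flat}, and those which kill homology are built in Section~\ref{sec:homology}. Section~\ref{sec:criterion} proves the general criterion. We verify it in Section~\ref{sec:loop} and deduce the existence statements in Section~\ref{sec:existence}. Section~\ref{sec:cofiltered} treats categories with a cofiltered slice and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:groups} concerns presheaves of groups. The last section, on presheaves of sets, can be read on its own.

\section{Preliminaries}\label{sec:prelim}

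\begin{paragr}\label{par:notation}
We use the language of $\infty$-categories \cite{Lur}. We write $\cS$ for the $\infty$-category of spaces, and colimits of spaces are always homotopy colimits. A \emph{$1$-type} is a space whose homotopy groups vanish in degrees $\geq2$ at every base point. Sets are regarded as discrete groupoids, groups as groupoids with one object, and objects of a small category $A$ as representable presheaves. We write $e$ for the terminal category.

Let $\cP(A)$ be the $\infty$-category of presheaves of spaces on $A$, and let $\pg A$ be the ordinary category of functors $A^{\op}\to\Grpd$ and strict natural transformations. Taking classifying spaces objectwise gives a functor
\[
B\colon\pg A\to\cP(A),
\]
which preserves coproducts and filtered colimits. It identifies the localization of $\pg A$ at the objectwise equivalences with the full subcategory $\cP(A)_{\leq1}$ of presheaves of $1$-types. This follows from \cite[Section 7.9]{Cis19}, applied to the canonical model structure on $\Grpd$.

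For $E$ in $\cP(A)$ we write $|E|$ for its colimit, and we put $|X|=|BX|$ for $X$ in $\pg A$. By Thomason's theorem \cite{Tho}, $|X|$ is the classifying space of the Grothendieck construction $I_A(X)$. In particular $|a|$ is contractible, and the terminal presheaf has colimit $|A|$.

For an object $a$ of $A$, there is an equivalence $a_!\colon\pg{A/a}\to\pg A/a$, given by
\[
(a_!G)(b)=\coprod_{f\colon b\to a}G(f).
\]
We have $|a_!G|\simeq|G|$. If $G$ is constant with value $H$, then $a_!G=a\times H$.
\end{paragr}

\begin{paragr}\label{par:localization}
An \emph{accessible localization} $L\colon\cE\to\cC$ of a presentable $\infty$-category is a functor with an accessible fully faithful right adjoint, by which we regard $\cC$ as a subcategory of $\cE$. The morphisms inverted by $L$ are the \emph{$L$-equivalences}. When $\cE=\cP(A)$, a morphism $f$ of $\pg A$ is called an $L$-equivalence if $Bf$ is one.

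For a model category $\cM$, we denote by $\cM_\infty$ the $\infty$-category obtained by inverting the weak equivalences. We use the following facts from \cite[Sections 7.5--7.7]{Cis19}. Every morphism of $\cM_\infty$ is equivalent to one coming from $\cM$. The $\infty$-category $\cM_\infty$ has small colimits. Its coproducts are computed by coproducts of cofibrant objects, and its pushouts by pushouts of cofibrations between cofibrant objects. If $\cM$ is left proper, every pushout along a cofibration is a pushout in $\cM_\infty$. If $X$ is fibrant, then $(\cM/X)_\infty\simeq(\cM_\infty)_{/X}$. Finally, a Quillen adjunction induces an adjunction of $\infty$-categories.
\end{paragr}

\begin{defn}
Let $L\colon\cP(A)\to\cC$ be an accessible localization. A model structure $\cM$ on $\pg A$ \emph{presents $L$} if its weak equivalences are the $L$-equivalences and $LB$ induces an equivalence $\cM_\infty\simeq\cC$.
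\end{defn}

\begin{paragr}\label{par:basic}
A basic localizer is \emph{accessible} if it is generated by a set of functors. By \cite[Section 4.2]{Cis06}, accessible basic localizers $\W$ correspond to accessible localizations $L_\W\colon\cS\to\cS_\W$: a functor lies in $\W$ when its classifying map is an $L_\W$-equivalence. The reader may take this as a definition. We also write $\W$ for the class of $L_\W$-equivalences. The identity of $\cS$ corresponds to the smallest basic localizer $\W_\infty$, and the truncation $\tau_{\leq1}$ corresponds to $\W_1$. A small category $A$ is \emph{$\W$-aspherical} if $|A|\to\ast$ lies in $\W$.

A morphism of $\cP(A)$ or of $\pg A$ is a \emph{$\W$-equivalence} if it is inverted by $L_\W|{-}|$. For presheaves of groupoids, this is the definition of \cite{Gue}. Since $L_\W|{-}|$ preserves colimits, the $\W$-equivalences are the morphisms inverted by an accessible localization $L_{A,\W}$ of $\cP(A)$ \cite[5.5.4.15 and 5.5.4.16]{Lur}. Its target is the $\infty$-category of \emph{$\W$-homotopy types over $A$}.

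For $\W=\W_\infty$ this target is $\cP(|A|)\simeq\cS_{/|A|}$. If $A$ is $\W$-aspherical, it is $\cS_\W$. Indeed, the right adjoint of $L_\W|{-}|$ is the constant presheaf functor, and the counit $L_\W(|A|\times Y)\to Y$ is then an equivalence.
\end{paragr}

\begin{paragr}\label{par:smith}
We use Smith's theorem in the form given in \cite[Section A.2.6]{Lur}. A class $W$ of morphisms in a locally presentable category is \emph{perfect} if it contains the isomorphisms, satisfies 2-out-of-3, is stable under filtered colimits, and is generated under filtered colimits by a set. Let $W$ be perfect and let $I$ be a set of morphisms such that:
\begin{enumerate}[label=(\alph*)]
\item $W$ is stable under pushout along every pushout of a morphism of $I$;
\item every morphism with the right lifting property with respect to $I$ lies in $W$.
\end{enumerate}
Then there is a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.

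The inverse image of a perfect class under a functor preserving filtered colimits between locally presentable categories is perfect (\emph{loc.\ cit.}). The weak equivalences of a left Bousfield localization of simplicial presheaves at a set of maps form a perfect class. Applying the nerve, we see that the $L$-equivalences of $\pg A$ form a perfect class for every accessible localization $L$.
\end{paragr}

The next lemma will identify the $\infty$-categories presented by our model structures. Recall that a small full subcategory $\cG\subset\cE$ is \emph{dense} if each object $E$ of $\cE$ is the colimit of the canonical diagram $\cG_{/E}\to\cE$.

\begin{lemma}\label{lem:recognition}
Let $L\colon\cE\to\cC$ be an accessible localization, $\cM$ a combinatorial model category and $\beta\colon\cM\to\cE$ a functor. Suppose that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item the weak equivalences of $\cM$ are the morphisms inverted by $L\beta$;
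\item $\beta$ identifies a localization of $\cM$ with a full subcategory $\cE_0\subset\cE$ which contains a dense subcategory $\cG$ of $\cE$;
\item $L\beta$ preserves small coproducts and pushouts along cofibrations.
\end{enumerate}
Then $L\beta$ induces an equivalence $F\colon\cM_\infty\to\cC$.
\end{lemma}

\begin{proof}
By \ref{par:localization}, the functor $F$ is conservative and preserves coproducts and pushouts, hence all small colimits. By (a) and (b), there is a localization functor $\gamma\colon\cE_0\to\cM_\infty$ with $F\gamma\simeq L|_{\cE_0}$.

Let $T\colon\cE\to\cM_\infty$ be the left Kan extension of $\gamma|_\cG$. Then $FT$ is the left Kan extension of $L|_\cG$, so $FT\simeq L$ by density. The restriction $T|_{\cE_0}$ is also a left Kan extension of $\gamma|_\cG$, which gives a natural transformation $T|_{\cE_0}\to\gamma$. Its image under $F$ is the corresponding transformation for $L|_{\cE_0}$, which is invertible by density. As $F$ is conservative, $T|_{\cE_0}\simeq\gamma$.

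Since $FT\simeq L$ and $F$ is conservative, $T$ inverts the $L$-equivalences, so $T\simeq\overline TL$ for some $\overline T\colon\cC\to\cM_\infty$. We obtain $F\overline TL\simeq L$ and $\overline TF\gamma\simeq T|_{\cE_0}\simeq\gamma$. As $L$ and $\gamma$ are localization functors, $\overline T$ is inverse to $F$.
\end{proof}

\section{Flat morphisms}\label{sec:flat}

\emph{In this section, $L$ denotes an accessible localization of $\cP(A)$.}

\begin{defn}
A morphism $i\colon X\to X'$ of groupoids is \emph{flat} if, for every morphism $X\to Y$, the comparison map
\begin{equation}\label{eq:comparison}
BY\sqcup_{BX}BX'\longrightarrow B(Y\sqcup_XX')
\end{equation}
is an equivalence. A morphism $i$ of $\pg A$ is \emph{$L$-flat} if the map \eqref{eq:comparison} is always an $L$-equivalence.
\end{defn}

Flatness is the case of $L$-flatness where $A=e$ and $L$ is the identity. Since colimits are computed objectwise, an objectwise flat morphism is $L$-flat for every $L$.

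\begin{lemma}\label{lem:closure}
The $L$-flat morphisms are stable under pushouts, transfinite compositions, coproducts and retracts. The pushout of an $L$-equivalence along an $L$-flat morphism is an $L$-equivalence.
\end{lemma}

\begin{proof}
A morphism $i$ is $L$-flat when $LB$ preserves every pushout along $i$. This gives the last assertion. It also gives stability under pushouts and compositions, by pasting of squares. Transfinite compositions follow because $LB$ preserves filtered colimits, and a coproduct is a transfinite composition of pushouts. If $j$ is a retract of $i$, a morphism out of the source of $j$ extends to the source of $i$ by means of the retraction. The comparison map for $j$ is then a retract of the one for $i$.
\end{proof}

\begin{paragr}\label{par:vankampen}
If $i$ is injective on objects, the van Kampen theorem says that \eqref{eq:comparison} induces an equivalence of fundamental groupoids. Such an $i$ is therefore flat if and only if $Y\sqcup_{BX}BX'$ is a $1$-type for every map from $BX$ to a $1$-type $Y$.

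Let $J$ be the groupoid with objects $0,1$ and exactly one arrow between any two objects. Attaching a cell of dimension $0$ or $1$ to a $1$-type gives a $1$-type. Hence $\varnothing\to e$, $\{0,1\}\to J$ and $1\to\Z$ are flat.
\end{paragr}

\begin{lemma}\label{lem:spaces}
Let $K\to M$ be a pointed map of connected spaces. Suppose that $Y\sqcup_KM$ is a $1$-type for every map from $K$ to a $1$-type $Y$. Then $\pi_1K\to\pi_1M$ is flat.
\end{lemma}

\begin{proof}
The space $B\pi_1K\sqcup_KM$ is a connected $1$-type with fundamental group $\pi_1M$, so it is $B\pi_1M$. For any map from $B\pi_1K$ to a $1$-type $Y$, it follows that $Y\sqcup_{B\pi_1K}B\pi_1M\simeq Y\sqcup_KM$ is a $1$-type.
\end{proof}

\begin{lemma}\label{lem:pants}
Let $g$ be an element of infinite order in a group $G$, and let $g_1,g_2$ be its two images in the free product $G*G$. The homomorphism $\Z\to G*G$ sending $1$ to $g_1g_2$ is flat.
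\end{lemma}

\begin{proof}
Let $S^1\to BH$ classify an element $h$ of a group $H$. We must show that $BH\sqcup_{S^1}B(G*G)$ is a $1$-type.

The space $B(G*G)$ is obtained from a wedge of two circles $x_1,x_2$ by gluing a copy of $BG$ to each $x_i$ along $g$. Our loop is $x_1x_2$. Since $(x_1x_2,x_1)$ is a basis of the free group on $x_1,x_2$, we have
\[
BH\sqcup_{S^1}(S^1\vee S^1)\simeq B(H*\langle x_1\rangle),
\]
and here $x_2=x_1^{-1}h$. Both $x_1$ and $x_1^{-1}h$ have infinite order in $H*\langle x_1\rangle$. The pushout is thus a graph of $1$-types whose edge maps are injective on fundamental groups, and it is a $1$-type by \cite[Theorem 1B.11]{Hat}.
\end{proof}

\section{Killing homology}\label{sec:homology}

\begin{paragr}\label{par:davis}
A simplicial complex is \emph{flag} if every nonempty finite set of pairwise adjacent vertices spans a simplex. Every barycentric subdivision is flag. A covering space of a flag complex is flag: pairwise adjacent vertices project to the vertices of a simplex, and by uniqueness of lifts of edges they are the vertices of a lift of that simplex.

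Let $K$ be a finite connected flag complex with vertex set $V$. Let $P_K\subset[0,1]^V$ be the set of points $x$ such that $\{v\mid 0<x_v<1\}$ is empty or is a simplex of $K$. It is a cube complex containing all the edges of $[0,1]^V$, and the link of each of its vertices is $K$. Let $o$ be the origin, and put
\[
M_K=\Bigl\{x\in P_K\Bigm|\sum_vx_v\geq\tfrac12\Bigr\}.
\]
We identify $K$ with the subspace of $M_K$ where $\sum_vx_v=\frac12$. Then $P_K$ is the union of $M_K$ and of the cone on $K$ with apex $o$. The space $M_K$ is connected, and it deformation retracts radially onto the union $P'_K$ of the faces of $P_K$ not containing $o$.

For example, if $K$ is a cycle of length four, then $M_K$ is a torus with one boundary circle.
\end{paragr}

\begin{lemma}\label{lem:null}
The map $H_n(K;\Z)\to H_n(M_K;\Z)$ is zero for $n\geq1$.
\end{lemma}

\begin{proof}
Order $V$. The cellular chain complex of $[0,1]^V$ is the tensor product of complexes with bases $0_v,1_v,e_v$, where $\partial e_v=\delta_v:=1_v-0_v$. For $\sigma$ a simplex of $K$ or the empty set, let $z_\sigma$ be the tensor whose $v$-th factor is $e_v$ for $v\in\sigma$ and $\delta_v$ otherwise. The $z_\sigma$ span a subcomplex of $C_*(P_K)$. Modulo $C_*(P'_K)$, the chain $z_\sigma$ is, up to sign, the face $[0,1]^\sigma\times\{0\}$. This subcomplex therefore maps isomorphically onto $C_*(P_K,P'_K)$.

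Hence $H_{n+1}(P_K)\to H_{n+1}(P_K,M_K)$ is onto, and the connecting map $H_{n+1}(P_K,M_K)\to H_n(M_K)$ vanishes. By excision, this connecting map is the map of the statement.
\end{proof}

\begin{prop}\label{prop:aspherical}
For every map from $K$ to a $1$-type $Y$, the space $Z=Y\sqcup_KM_K$ is a $1$-type. Consequently $\kappa_K\colon\pi_1K\to\pi_1M_K$ is flat.
\end{prop}

\begin{proof}
We may assume that $Y$ is connected. Let $\widetilde Z$ be the universal cover of $Z$, and let $\widetilde M$ be its pullback to $M_K$. Let $(Y_j)$ be the components of its pullback to $Y$. The pullback to $K$ is a disjoint union of coverings $K_j\to K$, not necessarily connected, where $K_j$ is the part mapping to $Y_j$. Thus
\[
\widetilde Z\simeq\widetilde M\sqcup_{\coprod K_j}\coprod_jY_j .
\]
Let $C$ be obtained from $\widetilde M$ by attaching a cone with apex $c_j$ to each $K_j$. Up to homotopy, $C$ is obtained from $\widetilde Z$ by coning off each of the connected spaces $Y_j$. It is therefore simply connected.

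The covering $\widetilde M\to M_K$ extends to a map $C\to P_K$ which is a covering over $P_K\smallsetminus\{o\}$. A face of $P_K$ of positive dimension remains contractible when $o$ is removed, so the cubical structure lifts to $C$. Thus $C$ is a finite-dimensional cube complex, in which the link of $c_j$ is $K_j$ and the link of any other vertex is $K$. All these links are flag. By Gromov's criterion and the Cartan--Hadamard theorem \cite[II.5.20 and II.4.1]{BH}, the complex $C$ is $\mathrm{CAT}(0)$.

Contracting along geodesics towards $c_j$ shows two things: $C$ is contractible, and $C\smallsetminus\{c_j\}$ deformation retracts onto a small punctured ball around $c_j$. That ball is a punctured cone on $K_j$. So if $C_j$ denotes the complement in $C$ of the open cone on $K_j$, the inclusion $K_j\to C_j$ is a homotopy equivalence. These assertions hold for the metric topology, hence also for the CW topology by \cite{Dow}.

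Now fix $j$ and replace every $Y_k$ with $k\neq j$ by a point. This gives a map
\[
\widetilde Z\longrightarrow Y_j\sqcup_{K_j}C_j\simeq Y_j
\]
which restricts to the identity of $Y_j$. As a retract of $\widetilde Z$, the space $Y_j$ is simply connected. It is also a covering of a $1$-type, so it is contractible. This holds for every $j$, and therefore $\widetilde Z\simeq C$ is contractible. The last assertion follows from Lemma~\ref{lem:spaces}.
\end{proof}

\begin{paragr}
Let $I_0$ be the countable set of flat morphisms consisting of $\varnothing\to e$, of $\{0,1\}\to J$, and of the $\kappa_K$, one for each isomorphism class of finite connected flag complexes with a base vertex. For a morphism of groupoids $p\colon X\to Y$ and an object $x$ of $X$, we write $N_x$ for the kernel of $\Aut(x)\to\Aut(px)$.
\end{paragr}

\begin{prop}\label{prop:plus}
Suppose that $p\colon X\to Y$ has the right lifting property with respect to $I_0$. Let $BX\to E$ be a map of spaces which, on fundamental groups, is trivial on every $N_x$. Then $E\to E\sqcup_{BX}BY$ is an equivalence.
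\end{prop}

\begin{proof}
The first two lifting properties say that $p$ is surjective on objects and full. Hence $Bp$ is bijective on components, and its fibres are the spaces $BN_x$.

We claim that $N_x$ is acyclic. A class in $H_n(BN_x;\Z)$, with $n\geq1$, comes from a map $K\to BN_x$, where $K$ is a finite connected simplicial complex. After subdivision, $K$ is flag. Consider the lifting problem given by $\pi_1K\to N_x$ and by the trivial homomorphism $\pi_1M_K\to\Aut(px)$. A solution is an extension $\pi_1M_K\to N_x$. So $K\to BN_x$ factors through $M_K$ up to homotopy, and the class vanishes by Lemma~\ref{lem:null}.

By the Serre spectral sequence, $Bp$ induces an isomorphism on homology with any local coefficients on $BY$. By excision, $E\to E\sqcup_{BX}BY$ induces an isomorphism on homology with any local coefficients on its target. It is an equivalence on fundamental groupoids by the van Kampen theorem and the hypothesis on the $N_x$. We conclude by Whitehead's theorem.
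\end{proof}

\section{A criterion for the existence of a model structure}\label{sec:criterion}

\emph{Throughout this section, $L\colon\cP(A)\to\cC$ is an accessible localization.}

\begin{paragr}
A morphism $a\times\Z\to X$ of $\pg A$ is the same thing as an automorphism $g$ of an object of $X(a)$. We say that it is \emph{killed by $L$} if the loop defined by $g$ becomes null-homotopic in the space $(LBX)(a)$. This property is preserved by composition with any morphism $X\to X'$. It holds as soon as the loop becomes null-homotopic in $E(a)$ for some $L$-equivalence $BX\to E$.
\end{paragr}

\begin{theorem}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a left proper combinatorial model structure on $\pg A$ which presents $L$.
\item For every object $a$, the projection $a\times\Z\to a$ factors as
\[
a\times\Z\xrightarrow{\ k_a\ }Z_a\longrightarrow a,
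\]
where $k_a$ is $L$-flat and killed by $L$.
\end{enumerate}
Under condition {\upshape(b)}, one may take as generating cofibrations any set $I$ of $L$-flat morphisms containing the $k_a$ and the $a\times i$, for $a$ in $A$ and $i$ in $I_0$.
\end{theorem}

\begin{proof}
Assume (a), and factor the projection as a cofibration $k_a$ followed by a weak equivalence. Pushouts along $k_a$ become pushouts in $\cC$ by left properness, so $k_a$ is $L$-flat. The loop is trivial in $a$, and $Z_a\to a$ is an $L$-equivalence, so $k_a$ is killed by $L$.

Assume (b). The morphisms $a\times i$ are objectwise coproducts of flat morphisms, so a set $I$ as in the statement exists. Condition (a) of \ref{par:smith} holds by Lemma~\ref{lem:closure}.

To check condition (b) of \ref{par:smith}, let $p\colon X\to Y$ have the right lifting property with respect to $I$. Each $p(a)$ then has the right lifting property with respect to $I_0$. Let $x$ be an object of $X(a)$ and let $g\in N_x$. The morphisms
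\[
g\colon a\times\Z\to X\qquad\text{and}\qquad Z_a\to a\xrightarrow{\ px\ }Y
\]
form a lifting problem between $k_a$ and $p$. Hence $g$ factors through $k_a$, and $g$ is killed by $L$.

Put $E=LBX$ and $E'=E\sqcup_{BX}BY$, the pushout being taken in $\cP(A)$. By Proposition~\ref{prop:plus}, applied at each object, $E\to E'$ is an equivalence. The morphism $BX\to E$ is an $L$-equivalence, and so is its pushout $BY\to E'$. By 2-out-of-3, $p$ is an $L$-equivalence.

Smith's theorem now gives the model structure, and its cofibrations are $L$-flat by Lemma~\ref{lem:closure}. It presents $L$ by Lemma~\ref{lem:recognition}, applied with $\beta=B$, with $\cE_0=\cP(A)_{\leq1}$, and with the representable presheaves as $\cG$.
\end{proof}

\section{Killing a loop}\label{sec:loop}

\emph{In this section, $\W$ is an accessible basic localizer and $D$ is a small category with a terminal object. In the applications, $D$ is a slice $A/a$.}

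\begin{paragr}
Let $G$ be a presheaf of groups on $D$. A \emph{section} of $G$ is an element $g$ of its value at the terminal object, or equivalently a morphism from the constant presheaf $\Z$. We call $g$ \emph{nowhere trivial} if its restriction to $G(d)$ is nontrivial for every $d$. We call it \emph{$\W$-null} if the loop that it defines is null-homotopic in $L_\W|G|$. The $\W$-null sections form a normal subgroup and are preserved by morphisms of presheaves of groups.

For each $d$, the arrow from $d$ to the terminal object gives a path to the base point in $|G|$, and hence a homomorphism $G(d)\to\pi_1|G|$. These homomorphisms are compatible with restriction. A section which is trivial in the group $\colim_{D^{\op}}G$ is therefore $\W_\infty$-null, and \emph{a fortiori} $\W$-null.
\end{paragr}

\begin{lemma}\label{lem:branching}
If $D$ is not cofiltered, some presheaf of groups on $D$ has a nowhere trivial $\W_\infty$-null section.
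\end{lemma}

\begin{proof}
Since $D$ is nonempty, there are two ways in which it can fail to be cofiltered.

Suppose first that there are objects $b,c$ such that no object maps to both. Let $G(d)$ be the quotient of $\Z^2$ by the first basis vector if $d$ maps to $b$, the quotient by the second if $d$ maps to $c$, and $\Z^2$ itself otherwise. With the quotient maps as restrictions, this is a presheaf. The section $(1,1)$ is nowhere trivial, and the colimit of $G$ is trivial.

Suppose next that there are arrows $u,v\colon c\to b$ with $uh\neq vh$ for all $h\colon d\to c$. Put
\[
G(d)=\bigl\langle\, t,\ x_p\ \ (p\colon d\to b)\bigm| t=[x_{uh},x_{vh}]\ \ (h\colon d\to c)\,\bigr\rangle .
\]
An arrow $k\colon d'\to d$ acts by $t\mapsto t$ and $x_p\mapsto x_{pk}$. Consider the real Clifford algebra generated by elements $e_p$, for $p\colon d\to b$, with $e_p^2=1$ and $e_pe_q=-e_qe_p$ for $p\neq q$. Since $uh\neq vh$, the assignments $x_p\mapsto e_p$ and $t\mapsto-1$ define a homomorphism from $G(d)$ to its group of units. So $t$ is nowhere trivial. In the colimit of $G$ we have $x_u=x_{\id_b}=x_v$, whence $t=[x_u,x_v]=1$.
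\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $\W\not\subset\W_1$, there is a group $H$ such that $H\to\pi_1L_\W BH$ is not injective. Hence some constant presheaf of groups on $D$ has a nowhere trivial $\W$-null section.
\end{lemma}

\begin{proof}
Suppose that all these homomorphisms are injective, and let $f\colon X\to Y$ be a map of spaces in $\W$. We show that $f$ lies in $\W_1$.

Let $x\in X$ and $H=\pi_1(X,x)$. Choose a map $X\to BH$ inducing the identity of $H$. The composite $X\to L_\W BH$ factors through $f$, so $f$ is injective on $\pi_1(X,x)$. In other words, for every $f$ in $\W$, the fibres of $\tau_{\leq1}f$ are discrete.

The codiagonal $\nabla f\colon Y\sqcup_XY\to Y$ also lies in $\W$. The fibres of $\nabla(\tau_{\leq1}f)$ are the unreduced suspensions $\Sigma F$ of the fibres $F$ of $\tau_{\leq1}f$. They are graphs, so the source of $\nabla(\tau_{\leq1}f)$ is a $1$-type and $\nabla(\tau_{\leq1}f)\simeq\tau_{\leq1}\nabla f$. Therefore $\Sigma F$ is homotopy discrete. Repeating the argument with $\nabla f$, so is $\Sigma^2F$. The first condition forces $F$ to have at most one element, and the second excludes $F=\varnothing$. Thus $\tau_{\leq1}f$ is an equivalence.

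For the last assertion, note that the constant presheaf with value $H$ has homotopy type $|D|\times BH\simeq BH$.
\end{proof}

\begin{prop}\label{prop:killer}
Suppose that $D$ is not cofiltered or that $\W\not\subset\W_1$. Then there is an objectwise flat morphism $\Z\to\Gamma$ of presheaves of groups on $D$ which defines a $\W$-null section.
\end{prop}

\begin{proof}
By the two lemmas, there is a presheaf of groups $G$ with a nowhere trivial $\W$-null section $g$. Let $G'=G*\langle s\rangle$ be the objectwise free product with an infinite cyclic group, and put $g'=gsgs^{-1}$. This section is $\W$-null. Its restriction to each $G'(d)$ is a cyclically reduced word of length four, so it has infinite order. Let $\Gamma=G'*G'$. The section $g'_1g'_2$ is $\W$-null, and $\Z\to\Gamma$ is objectwise flat by Lemma~\ref{lem:pants}.
\end{proof}

\section{The model structures}\label{sec:existence}

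\emph{In this section, $\W$ is an accessible basic localizer.}

\begin{theorem}\label{thm:existence}
Suppose that $A$ is branching or that $\W$ is not strictly contained in $\W_1$. Then $\pg A$ has a left proper combinatorial model structure presenting $L_{A,\W}$.
\end{theorem}

\begin{proof}
We check condition (b) of Theorem~\ref{thm:criterion}, with $k_a$ of the form $a_!(\Z\to\Gamma_a)$ for a presheaf of groups $\Gamma_a$ on $A/a$.

If $\W=\W_1$, take $\Gamma_a=1$. Then $k_a$ is bijective on objects. By \ref{par:vankampen}, its comparison maps \eqref{eq:comparison} lie objectwise in $\W_1$, so they are $\W_1$-equivalences. Hence $k_a$ is $L_{A,\W}$-flat, and it is clearly killed.

Otherwise, Proposition~\ref{prop:killer} applies to $D=A/a$ and provides $\Z\to\Gamma_a$. The morphism $k_a$ is objectwise flat. The projection to $a$ and the canonical map to the constant presheaf on $L_\W|\Gamma_a|$ define a morphism
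\begin{equation}\label{eq:killed}
B(a_!\Gamma_a)\longrightarrow a\times L_\W|\Gamma_a| .
\end{equation}
On colimits it induces $|\Gamma_a|\to L_\W|\Gamma_a|$, so it is a $\W$-equivalence. The loop is null-homotopic in the value of its target at $a$. Hence $k_a$ is killed.
\end{proof}

\begin{cor}\label{cor:quillen}
Suppose in addition that $A$ is $\W$-aspherical. Then there is a left Quillen equivalence from simplicial sets, with the Kan--Quillen model structure localized at $\W$, to $\pg A$.
\end{cor}

\begin{proof}
A cosimplicial resolution of the terminal presheaf defines a left Quillen functor from the Kan--Quillen model structure to $\pg A$. By \ref{par:basic}, its derived functor is a functor $\cS\to\cS_\W$. It preserves colimits and the point, so it is $L_\W$. The left Quillen functor therefore descends to the localization at $\W$, where it is a Quillen equivalence.
\end{proof}

\begin{prop}\label{prop:proper}
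If $A$ is branching and $\W=\W_\infty$, the model structure $\cM$ of Theorem~\ref{thm:existence} is right proper.
\end{prop}

\begin{proof}
By \cite[Section 2]{Rez}, it suffices to show that every weak equivalence $X\to Y$ induces a Quillen equivalence $\cM/X\to\cM/Y$.

Put $\cE=\cP(A)_{/BX}\simeq\cP(I_A(X))$. The colimit functor $\cE\to\cS_{/|X|}$ is an accessible localization by \ref{par:basic}. Every object of $\pg A$ is fibrant in the projective model structure for objectwise equivalences. So the localization of $\cM/X$ at the objectwise equivalences is $(\cP(A)_{\leq1})_{/BX}$, which contains the dense subcategory $I_A(X)$ of $\cE$. Lemma~\ref{lem:recognition} gives an equivalence $(\cM/X)_\infty\simeq\cS_{/|X|}$, compatible with composition along $X\to Y$. The result follows, since $|X|\to|Y|$ is an equivalence.
\end{proof}

We can now state the answer to Guetta's question in its original setting.

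\begin{cor}\label{cor:test}
Theorem~\ref{thm:existence} applies to every $\W$-local test category $A$. If $A$ is a $\W$-test category, the model structure can be chosen so that the inclusion $\widehat A\to\pg A$ is a left Quillen equivalence for Cisinski's model structure.
\end{cor}

\begin{proof}
For the first assertion we may suppose $\W\subset\W_1$. Each $A/a$ is a $\W$-weak test category, so some presheaf of sets on it has the $\W$-homotopy type of a circle, and hence has fundamental group $\Z$. On a cofiltered category, every presheaf of sets has a discrete homotopy type. Thus $A$ is branching.

Monomorphisms of $\widehat A$ are objectwise flat, so we may include a generating set of them in $I$. The inclusion then preserves cofibrations and weak equivalences, and taking the presheaf of objects is right adjoint to it. It induces an equivalence of homotopy categories by \cite[Section 7]{Gue}.
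\end{proof}

\begin{ex}\label{ex:branching}
The following categories are branching and have contractible classifying spaces. None of them requires any homotopical verification, since each has a terminal object.
\begin{enumerate}[label=(\alph*)]
\item The full subcategory $\Delta_{\leq1}\subset\Delta$ on $[0]$ and $[1]$, whose presheaves are reflexive graphs. No arrow equalizes the two faces $[0]\to[1]$, and they are coequalized by a constant map to any object.
\item The poset of finite binary words, in which a word is smaller than its prefixes. The words $w0$ and $w1$ have no common lower bound.
\item The poset of nonempty open intervals of $\mathbb R$, including $\mathbb R$ itself.
\item The category of nonempty finite sets and surjections. No arrow equalizes two distinct automorphisms of $a\times\{0,1\}$ over $a$.
\end{enumerate}
\end{ex}

\begin{ex}
The isomorphisms in a generalized homology theory form a basic localizer not contained in $\W_1$, since nontrivial acyclic groups exist. The same holds for the basic localizer generated by $H\to e$, for any nontrivial group $H$. For these localizers, Theorem~\ref{thm:existence} puts no condition on $A$. In particular, every $\W$-aspherical category is then a $\W$-groupoidal pseudo-test category in the sense of \cite{Gue}.
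\end{ex}

The criterion also applies to localizations which do not come from a basic localizer.

\begin{cor}\label{cor:stacks}
Let $A$ be a branching category with $|A|$ contractible, for instance $\Delta_{\leq1}$. Let $C$ be a small category and $L'\colon\cP(C)\to\cC$ an accessible localization. Then $\pg{A\times C}$ has a left proper combinatorial model structure presenting
\[
L'\circ\colim_{A^{\op}}\colon\cP(A\times C)\to\cC .
\]
\end{cor}

\begin{proof}
This functor is an accessible localization because $|A|$ is contractible. Let $k_a$ be as in the proof of Theorem~\ref{thm:existence} for $\W_\infty$. For an object $(a,c)$, take the external product of $k_a$ with the representable presheaf $c$. It is objectwise flat. The external product of \eqref{eq:killed} with $c$ is inverted by $\colim_{A^{\op}}$, so the loop is killed. Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Categories with a cofiltered slice}\label{sec:cofiltered}

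\emph{In this section, $\W$ is an accessible basic localizer with $\W\subsetneq\W_1$.}

\begin{paragr}\label{par:sphere}
Since $\W\subset\W_1$, every $1$-type is $L_\W$-local, and a map of $1$-types lies in $\W$ only if it is an equivalence. Moreover $L_\W S^2$ is simply connected.

The map $S^2\to L_\W S^2$ is not null-homotopic. Otherwise $L_\W S^2$ would be contractible, by the universal property. Every $L_\W$-local space would then be a $1$-type, and we would have $\W_1\subset\W$. In particular, $L_\W S^2$ is not a $1$-type.
\end{paragr}

\begin{prop}\label{prop:allcofiltered}
Suppose that $A$ is nonempty and that all its slices are cofiltered. Then $|X|$ is a $1$-type for every $X$ in $\pg A$. The $\W$-equivalences belong to a model structure, but no model structure presents $L_{A,\W}$.
\end{prop}

\begin{proof}
The slice of $I_A(X)$ over an object $(a,x)$ is equivalent to $A/a$. Let $C$ be the universal covering category of a component of $I_A(X)$. Its slices are again cofiltered, which says that the class of all arrows of $C$ admits a calculus of right fractions \cite[Chapter I]{GZ}. The fundamental groupoid of $C$ is equivalent to $e$. By the calculus of fractions, any two objects of $C$ are joined by a span, and any two parallel arrows are equalized by some arrow. So $C$ is cofiltered and $|C|$ is contractible. Hence $|X|$ is a $1$-type.

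The $\W$-equivalences of $\pg A$ therefore coincide with the $\W_1$-equivalences, to which Theorem~\ref{thm:existence} applies. Finally, $L_\W|a\times S^2|=L_\W S^2$ is not a $1$-type. So the presheaf $a\times S^2$ is not $\W$-equivalent to any $BX$.
\end{proof}

\begin{prop}\label{prop:mixed}
Suppose that $A$ has an arrow $a\to b$ such that $A/a$ is cofiltered and $A/b$ is not. Then no model structure on $\pg A$ has the $\W$-equivalences as weak equivalences.
\end{prop}

\begin{proof}
Let $\cM$ be such a model structure. Its slice $\cM/b$ is a model structure of the same kind on $\pg{A/b}$. We may thus assume that $b$ is terminal, so that $A$ itself is not cofiltered.

\emph{Step 1: the space $\Map_{\cM_\infty}(b,X)$ is a $1$-type for every $X$.}
Consider the adjunction
\[
\colim\colon\cM/a\simeq\pg{A/a}\rightleftarrows\Grpd\colon\mathrm{const}.
\]
The colimit is filtered, so $|Y|\simeq B\colim Y$ for every $Y$ in $\pg{A/a}$. By \ref{par:sphere}, the weak equivalences of $\cM/a$ are the morphisms sent by $\colim$ to equivalences of groupoids. The counit is invertible, so both functors preserve weak equivalences and the unit is a weak equivalence. Hence $(\cM/a)_\infty$ is the $\infty$-category of $1$-types, whose mapping spaces are $1$-types.

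The forgetful functor $\cM/a\to\cM$ is left Quillen and preserves weak equivalences, so it induces a left adjoint $(\cM/a)_\infty\to\cM_\infty$. By adjunction, $\Map_{\cM_\infty}(a,X)$ is a $1$-type. The claim follows because $a\to b$ is a weak equivalence.

\emph{Step 2: the map $|X|\to L_\W|X|$ factors through a $1$-type.}
The functor $\cM\to\cM_\infty$ factors through $\cP(A)_{\leq1}$, and $c\to b$ is a weak equivalence for every object $c$. We obtain maps, natural in $c$,
\[
BX(c)=\Map_{\cP(A)}(c,BX)\longrightarrow\Map_{\cM_\infty}(c,X)\xleftarrow{\ \simeq\ }\Map_{\cM_\infty}(b,X),
\]
and hence a map $|X|\to\Map_{\cM_\infty}(b,X)$. The functor $L_\W|{-}|$ induces in turn a map
\[
\Map_{\cM_\infty}(b,X)\to\Map(\ast,L_\W|X|)=L_\W|X|.
\]
The composite sends $x\colon c\to BX$ to the point $\ast\simeq|c|\to|X|\to L_\W|X|$, naturally in $c$ and $x$. It is therefore the localization map.

\emph{Step 3: $S^2$ is a retract of some $|X|$.}
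Apply Proposition~\ref{prop:killer} with $D=A$ and the basic localizer $\W_\infty$. It gives an objectwise flat morphism $\Z\to\Gamma$ such that $S^1\to|\Gamma|$ is null-homotopic. Put $X=\Gamma\sqcup_\Z\Gamma$. By flatness, $|X|\simeq|\Gamma|\sqcup_{S^1}|\Gamma|$. A null-homotopy exhibits $S^2=\ast\sqcup_{S^1}\ast$ as a retract of this space.

For this $X$, the map $S^2\to L_\W S^2$ is the composite
\[
S^2\to|X|\to L_\W|X|\to L_\W S^2 .
\]
By Step 2 it factors through a $1$-type, so it is null-homotopic. This contradicts \ref{par:sphere}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B}(i) is Theorem~\ref{thm:existence}. For part (ii), note that a slice of a cofiltered category is cofiltered. So if $a\to b$ is an arrow and $A/b$ is cofiltered, then so is $A/a$. A connected category having slices of both kinds therefore contains an arrow as in Proposition~\ref{prop:mixed}. The remaining case is Proposition~\ref{prop:allcofiltered}.

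Theorem~\ref{thm:A} is the case $\W=\W_\infty$, completed by Corollary~\ref{cor:quillen} and Proposition~\ref{prop:proper}.
\end{proof}

\begin{rem}
Connectedness is not a restriction. Since $\W\subset\W_1$, a morphism is a $\W$-equivalence exactly when it is one over each component of $A$. Model structures pass to products and to slices, so the problem is solved one component at a time.
\end{rem}

\begin{ex}
Let $\Delta'$ be the subcategory of injections in $\Delta$. The slice $\Delta'/[0]$ is the terminal category, whereas $\Delta'/[1]$ is not cofiltered. Hence the weak equivalences of semi-simplicial groupoids belong to no model structure, although $\Delta'$ is a groupoidal weak test category \cite[Section 7]{Gue}.
\end{ex}

\section{Presheaves of groups}\label{sec:groups}

\begin{paragr}
The category $\Grp(\widehat A)$ of presheaves of groups is a full subcategory of $\pg A$, closed under pushouts and filtered colimits. For a presheaf of groups $G$ on $A/a$, put
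\[
a_\sharp G=\ast\sqcup_aa_!G,
\]
where $a\to a_!G$ is the inclusion of the objects. This is a presheaf of groups on $A$, whose value at $b$ is the free product of the groups $G(f)$ for $f\colon b\to a$. A morphism from $a_\sharp G$ to a presheaf of groups is the same as a morphism from $a_!G$. For any $j\colon G\to G'$, the morphism $a_\sharp j$ is a pushout of $a_!j$.
\end{paragr}

\begin{theorem}\label{thm:groups}
Let $\W$ be an accessible basic localizer. Suppose that $A$ is branching or that $\W$ is not strictly contained in $\W_1$. Then the $\W$-equivalences of $\Grp(\widehat A)$ belong to a left proper combinatorial model structure. If $A$ is $\W$-aspherical, it presents the $\infty$-category of pointed connected $L_\W$-local spaces.
\end{theorem}

\begin{proof}
Take as generating cofibrations the morphisms $a_\sharp j$, where $j$ is one of the constant morphisms $1\to\Z$ and $\kappa_K$, or the morphism $\Z\to\Gamma_a$ from the proof of Theorem~\ref{thm:existence}. They are $L_{A,\W}$-flat by Lemma~\ref{lem:closure}.

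Let $p$ have the right lifting property with respect to them. Viewed in $\pg A$, it has the right lifting property with respect to the $k_a$ and the $a\times\kappa_K$. It is objectwise surjective, so it also has this property with respect to $a\times i$ for the other two morphisms $i$ of $I_0$. By the proof of Theorem~\ref{thm:criterion}, $p$ is a $\W$-equivalence. Smith's theorem gives the model structure.

Suppose now that $A$ is $\W$-aspherical. Let $\cE$ be the $\infty$-category of presheaves of pointed connected spaces, and let $\cC$ be that of pointed connected $L_\W$-local spaces. Since $L_\W$ preserves connectedness, the pointed colimit gives a functor
\[
L\colon\cE\to\cC,\qquad E\mapsto L_\W\bigl(|E|/|A|\bigr),
\]
left adjoint to the constant presheaf functor. As $|A|\to\ast$ lies in $\W$, so do the maps $|A|_+\wedge Y\to Y$ and $|E|\to|E|/|A|$. The first fact shows that $L$ is a localization, and the second that it inverts exactly the $\W$-equivalences.

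The functor $B$ embeds $\Grp(\widehat A)$ fully faithfully in $\cE$. The object $B(a_\sharp\Z)$ corepresents $E\mapsto\Omega E(a)$. These functors are jointly conservative and preserve sifted colimits, so the finite coproducts of the $B(a_\sharp\Z)$ form a dense subcategory of $\cE$ \cite[Section 5.5.8]{Lur}. This subcategory lies in the image of $B$, because $B$ takes free products to wedges. For the same reason $LB$ preserves coproducts. It preserves pushouts along cofibrations by flatness. We conclude by Lemma~\ref{lem:recognition}.
\end{proof}

A precrossed module is an equivariant homomorphism $H\to G$, where $G$ acts on the group $H$ by automorphisms and on itself by conjugation. The construction $H\rtimes G\rightrightarrows G$ identifies precrossed modules with presheaves of groups on $\Delta_{\leq1}$. Example~\ref{ex:branching}(a) therefore gives the following.

\begin{cor}\label{cor:precrossed}
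Precrossed modules carry a left proper combinatorial model structure which presents the $\infty$-category of pointed connected spaces. The space attached to $H\to G$ is the homotopy colimit of the reflexive pair $B(H\rtimes G)\rightrightarrows BG$.
\end{cor}

\begin{rem}
For a crossed module, this space is in general not the usual classifying space, which is always a $2$-type. The latter is the homotopy colimit of a whole simplicial space, whereas we use only its $1$-truncation.
\end{rem}

\section{A complement: presheaves of sets on a finite category}

Recall that $A$ is a \emph{pseudo-test category} if $|A|$ is contractible and $X\mapsto|X|$ induces an equivalence from the homotopy category of $\widehat A$ to that of spaces. The next result shows that groupoids cannot be replaced by sets in our finite examples, even if one asks for no model structure.

\begin{prop}
Let $A$ be a finite category with $m\geq1$ arrows, and let $X$ be a presheaf of sets on $A$. Every product of $m(m^2+1)$ classes of $H^1(|X|;\mathbb Q)$ vanishes. In particular, the torus of dimension $m(m^2+1)$ is not of the form $|X|$, and no finite category is a pseudo-test category.
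\end{prop}

\begin{proof}
An element $x$ of $X$ generates a subpresheaf $\langle x\rangle$ with at most $m$ elements in total. Its category of elements has at most $m^2$ arrows, so $H^1(|\langle x\rangle|;\mathbb Q)$ has dimension at most $m^2$. Every product of $m^2+1$ classes of degree one therefore vanishes on $|\langle x\rangle|$.

Let $X_k$ be the subpresheaf of those $x$ for which $\langle x\rangle$ has at most $k$ elements. Thus $X_0=\varnothing$ and $X_m=X$. Let $C$ range over the subpresheaves of the form $\langle x\rangle$ having exactly $k$ elements. An element $y$ of $X_k$ outside $X_{k-1}$ belongs to exactly one of them, namely $\langle y\rangle$. Hence $X_k$ is the pushout of
\[
X_{k-1}\longleftarrow\coprod_C(C\cap X_{k-1})\longrightarrow\coprod_CC .
\]
The right-hand map is a monomorphism, so $|{-}|$ preserves this pushout. If one cohomology class vanishes on $|X_{k-1}|$ and another on $\coprod|C|$, their product therefore vanishes on $|X_k|$. By induction, every product of $k(m^2+1)$ classes of degree one vanishes on $|X_k|$.
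\end{proof}

\end{document}
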